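# A short proof of the Daskalopoulos–Dostoglou–Wentworth theorem on harmonic maps to ℝ-trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Daskalopoulos, Dostoglou and Wentworth proved that the rescaled harmonic maps of an unbounded sequence of irreducible $SL_2(\mathbb C)$ representations subconverge to a harmonic map onto a minimal ℝ-tree, which realizes the Morgan–Shalen limit. We give a direct proof that uses neither the Korevaar–Schoen compactness theorem, nor gauge theory, nor regularity theory for maps to singular spaces. Energy minimality and convergence of energy both follow from averaging the quadrilateral inequality over the unit tangent bundle.

## 1. Introduction

Let $M$ be a closed connected Riemannian $n$-manifold, with universal cover $X$ and fundamental group $\Gamma$. Write $|x-y|$ for distance in $X$. Let $\rho_k:\Gamma\to SL_2(\mathbb C)$ be irreducible representations that are *unbounded*, meaning that no subsequence converges in the character variety. Let $u_k:X\to\mathbb H^3$ be the equivariant harmonic maps of Corlette and Donaldson [Cor, Don]. Put
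$$\lambda_k=\Big(\int_M|du_k|^2\Big)^{1/2},\qquad d_k=d_{\mathbb H^3}/\lambda_k .$$

We use the following standard definitions.

*Length.* The length function of an isometric action is $\ell(g)=\inf_a d(a,ga)$. The Morgan–Shalen limit [MS] is the projective limit of the functions $g\mapsto\log(|\operatorname{tr}\rho_k(g)|+2)$.

*Energy.* Let $\mu$ be Liouville measure on the unit tangent bundle $SM$, normalized so that each fibre has mass one. For an equivariant, locally square-integrable map $v$ from $X$ to a metric space, set
$$E_t(v)=\frac n{t^2}\int_{SM}d\big(v(x),v(\exp_xt\xi)\big)^2\,d\mu(x,\xi),\qquad E(v)=\limsup_{t\to0}E_t(v).$$
This is the Korevaar–Schoen energy [KS1]. As in [DDW], an equivariant map to a tree is *harmonic* if it minimizes $E$ among equivariant maps.

*Korevaar–Schoen limit* [KS2, §3]. Put $X_0=X$ and $X_{i+1}=X_i\times X_i\times[0,1]$. Include $X_i$ in $X_{i+1}$ by $\alpha\mapsto(\alpha,\alpha,0)$. A map $v$ from $X$ to a CAT(0) space extends to $X_\infty=\bigcup X_i$ by geodesic interpolation:
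$$v(\alpha,\beta,s)=(1-s)v(\alpha)+sv(\beta).$$
A map $u$ is the Korevaar–Schoen limit of the $u_k$ if their pulled-back pseudometrics converge to that of $u$, pointwise on $X_\infty$ and locally uniformly on $X$. The limit space is the completion of $u(X_\infty)$.

**Theorem** ([DDW]). *We have $\lambda_k\to\infty$. Every subsequence has a further subsequence along which the pseudometrics $d_k(u_k(x),u_k(y))$ converge pointwise on $X\times X$. Along any such subsequence, let $(T,d)$ be the metric quotient of $X$ by the limit pseudometric, $u:X\to T$ the quotient map, and $\overline T$ the completion. Then:*

**(a)** *$T$ and $\overline T$ are ℝ-trees with isometric $\Gamma$-actions. The map $u:X\to\overline T$ is equivariant and is the Korevaar–Schoen limit of the maps $u_k:X\to(\mathbb H^3,d_k)$.*

**(b)** *The map $u:X\to\overline T$ is harmonic, $E(u)=1$, and $\Gamma$ fixes no point of $\overline T$.*

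**(c)** *$\ell_{\rho_k}/\lambda_k\to\ell_T\not\equiv0$ pointwise, and the projective class of $\ell_T$ is the Morgan–Shalen limit.*

**(d)** *The image $T=u(X)$ is minimal: it has no proper nonempty invariant subtree, closed or not.*

### Previous work

Limit trees were constructed by Morgan and Shalen [MS], and geometrically by Bestvina [Bes], Paulin [Pau] and Cooper [Coo]. Wolf [Wol] obtained limiting harmonic maps for Fuchsian surface groups.

The proof of the full theorem in [DDW] is the simplest one I know of, and recent accounts such as [HWZ] refer back to it. Its main input is the compactness theory of Korevaar and Schoen [KS2, Proposition 3.7 and Theorem 3.9], which is still the standard tool for such limits [BDM, §2]. That theory approximates a competitor in the limit space and transfers it to the approximating spaces while controlling its energy.

The proof in [DDW] also uses Uhlenbeck compactness and a lemma of Cooper on translation lengths. Its proof of (d) uses projection to closed subtrees and the assertion that the image of a ball consists of finitely many arcs. Local finiteness of this kind is a regularity theorem, later published by Sun [Sun].

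### What is new

The statement is that of [DDW]. There are two new arguments.

1. **Energy minimality without transferring competitors (§3).** We pass one scalar mean value inequality to the limit, evaluate it at the values of a competitor, and symmetrize. This gives $E_t(u)\le1$ and $E_t(v)\ge1-O(t)$ for every competitor $v$, and replaces the Korevaar–Schoen theorem.
2. **Minimality without local finiteness (§§5–6).** For closed subtrees, this is the maximum principle on $M$. Section 6 treats non-closed subtrees, to which the projection in [DDW] does not apply.

The ingredients of §3 are familiar from regularity theory. Mean value inequalities for $d(u,p)^2$ appear in [ZZZ, §3], and quadrilateral comparison is used to compare two solutions in [KS1, ZZ]. Here they serve to prove that a map is a minimizer. The metric arguments in §§2 and 4 are standard ones in the spirit of [Bes, Pau], and are included in full.

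### Standard facts used

**(S1)** Hyperbolic space and ℝ-trees satisfy the CAT(0) inequality [BH]:
$$d\big(c,(1-s)a+sb\big)^2\le(1-s)d(c,a)^2+s\,d(c,b)^2-s(1-s)d(a,b)^2.\tag{1}$$
Let $c$ be the midpoint of $[a,b']$, and apply (1) to both terms on the right of $d(a',b)^2\le2d(a',c)^2+2d(b,c)^2$. This gives the quadrilateral inequality
$$\big[d(a',b)^2-d(a,b)^2\big]+\big[d(a,b')^2-d(a',b')^2\big]\le d(a,a')^2+d(b,b')^2.\tag{2}$$

**(S2)** There is a constant $\delta$ such that, in $\mathbb H^3$,
$$d(a,b)+d(a',b')\le\max\{d(a,a')+d(b,b'),\ d(a,b')+d(b,a')\}+\delta.\tag{3}$$
A connected metric space satisfying (3) with $\delta=0$ is an ℝ-tree [Ev, Theorem 3.40].

**(S3)** An isometry of an ℝ-tree with $\ell>0$ translates a line by $\ell$. A finitely generated group acting on an ℝ-tree with $\ell\equiv0$ fixes a point. See [CM, 1.3] and [MS, II.2.15].

**(S4)** Let $f:X\to\mathbb H^3$ be smooth and harmonic, with any constant rescaling of the target. Bochner's formula gives $\Delta|df|^2\ge-\kappa|df|^2$, where $\kappa$ depends only on $M$ [ES]. By the chain rule and Hessian comparison, for every target point $p$,
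$$d(f,p)\ \text{is subharmonic},\qquad \Delta\, d(f,p)^2\ge2|df|^2.$$

Constants $C$ may change from line to line and never depend on $k$. All radii are smaller than the injectivity radius of $M$.

## 2. The limit: proof of (a)

The function $|du_k|^2$ descends to $M$. By (S4), $e^{-\kappa t}|du_k|^2$ is a subsolution of the heat equation. The heat kernel of $M$ at time $1$ is bounded, so the maximum principle gives
$$|du_k|\le L\lambda_k,\tag{4}$$
where $L$ depends only on $M$.

If $\rho(g)$ has eigenvalues $z^{\pm1}$ with $|z|\ge1$, then $\ell_\rho(g)=2\log|z|$. Since $|z|\le|z+z^{-1}|+2\le4|z|$,
$$0\le2\log(|\operatorname{tr}\rho(g)|+2)-\ell_\rho(g)\le\log16.\tag{5}$$
By (4), $\ell_{\rho_k}(g)\le L\lambda_k|x-gx|$. So if $\lambda_k$ were bounded along a subsequence, each trace would be bounded along it. The character variety is a closed subset of an affine space whose coordinates are finitely many traces [CS], so a further subsequence would converge. Hence $\lambda_k\to\infty$.

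Discard the finitely many $k$ with $\lambda_k=0$. From now on the target of $u_k$ is $(\mathbb H^3,d_k)$. Its energy density $e_k$ then satisfies
$$e_k\le L^2,\qquad\int_Me_k=1.$$

The pseudometrics $d_k(u_k(x),u_k(y))$ are $\Gamma$-invariant and uniformly Lipschitz. Arzelà–Ascoli provides convergent subsequences, and pointwise convergence is automatically locally uniform. Fix such a subsequence. Then $\Gamma$ acts isometrically on $T$, and $u$ is equivariant, $L$-Lipschitz and **surjective**. In particular, $T$ and $\overline T$ are connected. They satisfy (3) with constant $\lim\delta/\lambda_k=0$, so they are ℝ-trees.

For $p\in T$, choose $z\in u^{-1}(p)$ and put $p_k=u_k(z)$. Then
$$d_k(u_k,p_k)\to d(u,p)\quad\text{locally uniformly on }X.\tag{6}$$

It remains to check convergence on $X_\infty$. Since $u(X_\infty)=T=u(X)$, it suffices to prove
$$d_k(u_k(\zeta),u_k(z))\to0\quad\text{whenever }\zeta\in X_i,\ z\in X,\ u(\zeta)=u(z).$$
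For $i=0$, this is the definition of $T$. Let $\zeta=(\alpha,\beta,s)$ and $l=d(u(\alpha),u(\beta))$. By induction, the mutual distances of $u_k(z),u_k(\alpha),u_k(\beta)$ converge to those of $u(z),u(\alpha),u(\beta)$. So (1) gives
$$\limsup_k d_k(u_k(z),u_k(\zeta))^2\le\big[(1-s)s^2+s(1-s)^2-s(1-s)\big]l^2=0.\qquad\square$$

## 3. Energy: proof of (b)

Fix a small $t>0$. For a unit vector $\xi$ at $x$, write $\gamma(s)=\exp_xs\xi$ and $y=\gamma(t)$.

**Step 1: the upper bound.** By Cauchy–Schwarz,
$$d_k(u_k(x),u_k(y))^2\le t\int_0^t|du_k(\gamma'(s))|^2\,ds.$$
The geodesic flow preserves $\mu$, and $\int_{SM}|du_k(\xi)|^2d\mu=1/n$. Thus $E_t(u_k)\le1$, and in the limit
$$E_t(u)\le1.\tag{7}$$

**Step 2: a mean value inequality.** Let $A_t\phi(x)$ be the average of $\phi(\exp_xt\xi)$ over the unit vectors $\xi$ at $x$.

**Lemma 1.** *There is a bounded measurable function $G$ on $M$, depending on $t$, with $\int_MG\ge t^2/n-Ct^4$, such that for all $x\in X$ and all $p\in\overline T$,*
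$$A_t\big[d(u,p)^2\big](x)-d(u(x),p)^2\ \ge\ G(x)-Ct^3\big(1+d(u(x),p)\big).\tag{8}$$
*Here $C$ depends only on $M$.*

*Proof.* Let $\omega$ be the area of the unit sphere in $\mathbb R^n$. The area element of $\partial B(x,s)$ is $(1+O(s^2))s^{n-1}d\xi$. For smooth $\phi$, the divergence theorem therefore gives
$$\frac d{ds}A_s\phi(x)=\frac1{\omega s^{n-1}}\int_{B(x,s)}\Delta\phi+O\Big(s^2\sup_{B(x,s)}|\nabla\phi|\Big).$$
Let $p\in T$ and take $\phi=d_k(u_k,p_k)^2$. Then $\Delta\phi\ge2e_k$, and $|\nabla\phi|\le2L\big(d_k(u_k(x),p_k)+Ls\big)$ on $B(x,s)$. Integrating over $0<s<t$ gives (8) for $u_k$ and $p_k$, with $G$ replaced by
$$G_k(x)=\int_0^t\frac2{\omega s^{n-1}}\Big(\int_{B(x,s)}e_k\Big)ds.$$
These functions are uniformly bounded and do not depend on $p$. By Fubini's theorem and $\int_M e_k=1$,
$$\int_MG_k=\int_0^t\frac2{\omega s^{n-1}}\int_Me_k(z)\operatorname{vol}B(z,s)\,dz\,ds=\frac{t^2}n+O(t^4).$$
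Put $G=\limsup_kG_k$. The reverse Fatou lemma gives the bound on $\int_M G$. By (6), inequality (8) holds for $p\in T$, and it extends to $p\in\overline T$ by continuity. $\square$

**Step 3: symmetrization.** Let $v:X\to\overline T$ be equivariant and locally square-integrable. Put $p=v(x)$ in (8) and integrate over $M$:
$$\int_{SM}\big[d(u(y),v(x))^2-d(u(x),v(x))^2\big]d\mu\ \ge\ \frac{t^2}n-C_vt^3,$$
where $C_v=C\big(1+\int_Md(u,v)\big)<\infty$. The involution $(x,\xi)\mapsto(y,-\gamma'(t))$ preserves $\mu$ and exchanges $x$ with $y$. Hence also
$$\int_{SM}\big[d(u(x),v(y))^2-d(u(y),v(y))^2\big]d\mu\ \ge\ \frac{t^2}n-C_vt^3.$$
By (2), the two integrands add up to at most $d(u(x),u(y))^2+d(v(x),v(y))^2$. Therefore
$$E_t(u)+E_t(v)\ge2-2nC_vt.$$

By (7), $E_t(v)\ge1-2nC_vt$. Letting $t\to0$ gives
$$E(v)\ge1\ge E(u).$$
So $u$ is harmonic, and taking $v=u$ gives $E(u)=1$. A fixed point would give a constant equivariant map, of energy zero, so there is none. $\square$

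## 4. Lengths: proof of (c)

**Lemma 2.** *If $g$ is an isometry of a metric space satisfying (3), then for every point $a$,*
$$d(a,g^2a)-d(a,ga)-\delta\ \le\ \ell(g)\ \le\ d(a,ga).$$

*Proof.* Only the first inequality needs proof. Put $s_j=d(a,g^ja)$ and $\sigma=s_2-s_1-\delta$. We may assume $\sigma>0$. Applying (3) to the pairs $(a,g^ja)$ and $(g^{j-1}a,g^{j+1}a)$ gives
$$s_j+\sigma\le\max\{s_{j-1},s_{j+1}\}.$$
Since $s_0\le s_1$, induction yields $s_{j+1}\ge s_j+\sigma$ for all $j\ge1$. For any point $b$, it follows that
$$(j-1)\sigma\le s_j\le j\,d(b,gb)+2d(a,b).$$
Divide by $j$ and let $j\to\infty$. $\square$

Apply Lemma 2 in $(\mathbb H^3,d_k)$ at $a=u_k(x)$, with constant $\delta/\lambda_k$. Since $u$ is onto, for every $p\in T$ we get
$$d(p,g^2p)-d(p,gp)\le\liminf_k\frac{\ell_{\rho_k}(g)}{\lambda_k}\le\limsup_k\frac{\ell_{\rho_k}(g)}{\lambda_k}\le d(p,gp).$$
The infimum over $p$ of the right side is $\ell_T(g)$. If $\ell_T(g)>0$, the left side equals $\ell_T(g)$ for $p$ on the axis of $g$. Thus $\ell_{\rho_k}(g)/\lambda_k\to\ell_T(g)$ in every case.

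By (b) and (S3), $\ell_T\not\equiv0$. By (5), $2\lambda_k^{-1}\log(|\operatorname{tr}\rho_k|+2)\to\ell_T$ pointwise. So the class of $\ell_T$ is the Morgan–Shalen limit. $\square$

## 5. Proof of (d) for closed subtrees

**Lemma 3.** *If $Y\subset T$ is a nonempty closed subtree, then $\operatorname{dist}(u,Y)$ is subharmonic.*

*Proof.* For each $q\in T$, the function $d(u,q)$ is subharmonic by (S4) and (6). The nearest-point projection to $Y$ is locally constant on $T\setminus Y$. So near any point where it is positive, $\operatorname{dist}(u,Y)$ equals $d(u,q)$ for a fixed $q$. A continuous nonnegative function that is subharmonic where it is positive is subharmonic everywhere. $\square$

If $Y$ is also invariant, then $\operatorname{dist}(u,Y)$ descends to the closed manifold $M$, so it is constant. Since $u$ is onto, the constant is zero and $Y=T$. $\square$

## 6. Proof of (d) for arbitrary subtrees

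By §5, applied to closures, every nonempty invariant subtree is dense. We now show that $T$ has no proper dense subtree.

We use the usual sub-mean value inequality for nonnegative subharmonic functions:
$$\phi(x)\le(1+Cr)\operatorname{avg}_{B(x,r)}\phi.\tag{9}$$
We also need a doubling estimate. It comes from Almgren's frequency computation, as in [GS, §2], applied only to the smooth maps $u_k$.

**Lemma 4.** *Let $p=u(x_0)$ and $w=d(u,p)^2$. Suppose $w$ does not vanish identically on any neighbourhood of $x_0$. There are $r_0,c,C>0$ and $m\ge1$ such that every ball $B=B(x,r)$ with $|x-x_0|\le r_0$ and $r\le r_0$ satisfies*
$$\operatorname{avg}_Bw\ge cr^m,\qquad\sup_Bw\le C\operatorname{avg}_Bw.$$

*Proof.* Choose a small $R$ with $w\not\equiv0$ on $\partial B(x_0,R)$. Put $w_k=d_k(u_k,p_k)^2$. For $B=B(x,r)$ with $r\le R$, define the following functions of $r$:
$$D=\int_Be_k,\quad I=\int_{\partial B}w_k,\quad P=\frac12\int_{\partial B}\partial_rw_k,\quad Q=\int_{\partial B}|\partial_ru_k|^2.$$
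For $x$ near $x_0$ and $k$ large, $I(R)\ge c>0$ and $D(R)\le1$. By (S4) we have $D\le P$, and by Cauchy–Schwarz $P^2\le IQ$. Moreover,
$$I'=2P+\Big(\frac{n-1}r+O(1)\Big)I,\qquad D'=2Q+\Big(\frac{n-2}r+O(1)\Big)D.$$
The first formula is differentiation in polar coordinates. The second is the Rellich–Pohozaev identity, obtained by pairing the divergence-free stress-energy tensor of $u_k$ with $r\partial_r$. The error terms depend only on $M$.

Let $(r_1,R]$ be the largest interval ending at $R$ on which $I>0$. On it set $N=rD/I$ and $F=rP/I$, so that $0\le N\le F$. The two formulas give $N'=2rQ/I-2NF/r+O(N)$. Hence
$$N'+CN\ge\frac{2F(F-N)}r\ge0.$$
In particular, $N\le e^{CR}N(R)$ is uniformly bounded. Since $F\le N+1+F(F-N)$, we also obtain
$$(\log I)'=\frac{2F+n-1}r+O(1)\le N'+\frac Cr.$$
Integration gives
$$I(r')\le C(r'/r)^CI(r)\qquad(r_1<r<r'\le R).\tag{10}$$
This prevents $I$ from vanishing at a positive radius, so $r_1=0$. By (6), inequality (10) also holds with $w$ in place of $w_k$.

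Taking $r'=R$ and integrating in $r$ gives the first assertion. Taking $r'=2r$ and integrating gives $\int_{B(x,2r)}w\le C\int_{B(x,r)}w$. The second assertion follows by applying (9) to the subharmonic function $w$ on the balls $B(z,r)\subset B(x,2r)$, for $z\in B(x,r)$. $\square$

Suppose now that $T'\subset T$ is a dense subtree and $p\in T\setminus T'$. Then $T\setminus\{p\}$ is connected, because it contains the dense connected set $T'$. Fix $a\ne p$. By this connectedness, the continuous function
$$h(b)=\operatorname{length}\big([p,a]\cap[p,b]\big)$$
vanishes only at $b=p$. Since $u$ is onto and nonconstant, $u^{-1}(p)$ has a boundary point $x_0$. Take $w$, $r_0$ and $m$ from Lemma 4.

For small $\tau>0$, let $q\in[p,a]$ be the point at distance $\tau$ from $p$. The set
$$Y_\tau=\{h\ge\tau\}=\{b:q\in[p,b]\}$$
is a closed subtree, so $f=\operatorname{dist}(u,Y_\tau)$ is subharmonic by Lemma 3. Where $f>0$, we have $h(u)<\tau$ and $f=d(u,q)$. Consequently
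$$f(x_0)=\tau,\qquad|\sqrt w-f|\le\tau\quad\text{on }\{f>0\}.\tag{11}$$
On a compact subset of $T$, $h(b)\to0$ forces $b\to p$. Thus $f\to0$ locally uniformly as $\tau\to0$. All asymptotic notation below refers to this limit.

Let $x$ maximize $f(z)^{1/m}-|z-x_0|$ over $z\in\overline B(x_0,r_0)$. Put
$$s=f(x)^{1/m},\qquad r=s^{3/2},\qquad B=B(x,r).$$
Then $s\to0$, and comparison with $z=x_0$ gives $\tau\le s^m$ and $|x-x_0|\le s$. So $B\subset B(x_0,r_0)$ for small $\tau$. By the choice of $x$,
$$f\le(s+r)^m=(1+o(1))f(x)\quad\text{on }B.$$
By (9), $f$ can therefore vanish on only a fraction $o(1)$ of the volume of $B$. On the rest of $B$, (11) gives
$$w\le(f+\tau)^2=O(s^{2m})=o(r^m).$$
Using both assertions of Lemma 4, we conclude that
$$0<\operatorname{avg}_Bw\le o(r^m)+o(1)\sup_Bw\le o(1)\operatorname{avg}_Bw.$$
This is a contradiction. Hence $T'=T$, which completes the proof of the theorem. $\square$

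## References

[BDM] C. Breiner, B. Dees, C. Mese, *Harmonic maps into Euclidean buildings and non-Archimedean superrigidity*, arXiv:2408.02783.

[Bes] M. Bestvina, *Degenerations of the hyperbolic space*, Duke Math. J. 56 (1988).

[BH] M. Bridson, A. Haefliger, *Metric Spaces of Non-Positive Curvature*, Springer, 1999.

[CM] M. Culler, J. Morgan, *Group actions on ℝ-trees*, Proc. London Math. Soc. 55 (1987).

[Coo] D. Cooper, *Degenerations of representations into $SL_2(\mathbb C)$*, preprint, as cited in [DDW].

[Cor] K. Corlette, *Flat G-bundles with canonical metrics*, J. Differential Geom. 28 (1988).

[CS] M. Culler, P. Shalen, *Varieties of group representations and splittings of 3-manifolds*, Ann. of Math. 117 (1983).

[DDW] G. Daskalopoulos, S. Dostoglou, R. Wentworth, *Character varieties and harmonic maps to ℝ-trees*, Math. Res. Lett. 5 (1998); arXiv:math/9810033.

[Don] S. Donaldson, *Twisted harmonic maps and the self-duality equations*, Proc. London Math. Soc. 55 (1987).

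[ES] J. Eells, J. Sampson, *Harmonic mappings of Riemannian manifolds*, Amer. J. Math. 86 (1964).

[Ev] S. Evans, *Probability and Real Trees*, Lecture Notes in Math. 1920, Springer, 2008.

[GS] M. Gromov, R. Schoen, *Harmonic maps into singular spaces and p-adic superrigidity for lattices in groups of rank one*, Publ. Math. IHÉS 76 (1992).

[HWZ] S. He, R. Wentworth, B. Zhang, *ℤ/2 harmonic 1-forms, ℝ-trees, and the Morgan–Shalen compactification*, arXiv:2409.04956.

[KS1] N. Korevaar, R. Schoen, *Sobolev spaces and harmonic maps for metric space targets*, Comm. Anal. Geom. 1 (1993).

[KS2] N. Korevaar, R. Schoen, *Global existence theorems for harmonic maps to non-locally compact spaces*, Comm. Anal. Geom. 5 (1997).

[MS] J. Morgan, P. Shalen, *Valuations, trees, and degenerations of hyperbolic structures, I*, Ann. of Math. 120 (1984).

[Pau] F. Paulin, *Topologie de Gromov équivariante, structures hyperboliques et arbres réels*, Invent. Math. 94 (1988).

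[Sun] X. Sun, *Regularity of harmonic maps to trees*, Amer. J. Math. 125 (2003).

[Wol] M. Wolf, *Harmonic maps from surfaces to ℝ-trees*, Math. Z. 218 (1995).

[ZZ] H.-C. Zhang, X.-P. Zhu, *Lipschitz regularity of harmonic map heat flows into CAT(0) spaces*, arXiv:2601.20579.

[ZZZ] H.-C. Zhang, X. Zhong, X.-P. Zhu, *Quantitative gradient estimates for harmonic maps into singular spaces*, arXiv:1711.05245.
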